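\documentclass[prl,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Hodograph geometry of sound deflection by irrotational flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive an exact law for the deflection of sound rays by a steady
planar irrotational flow. No symmetry is assumed, and compressibility
and dispersion are included. The scattering angle is the holonomy of a
connection over the velocity plane, which depends on the medium but not
on the flow. Below an explicit Mach number it equals a weighted area
enclosed by the hodograph of the ray. We prove that the curvature of the
connection is positive at all subsonic speeds, both in polytropic gases
and for Bogoliubov excitations of any wavelength. In these media any
arrangement of vortices or bodies attracts a ray that passes entirely
to one side of it, a point source forms no caustic, and two points are
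joined by at most one ray of given frequency in each homotopy class. For
many weak vortices we give the angle in closed form.
\end{abstract}
\maketitle
\def\d{{\mathrm{d}}}

\emph{Introduction:}
Sound in an irrotational barotropic flow propagates on an effective
curved space-time~\cite{unruh,visser}, so the flow can act as a lens. At
first order in the Mach number, rays are bent only by
vorticity~\cite{LL}. Fischer and Visser~\cite{FV} found that at second
order an irrotational vortex of circulation $2\pi\gamma$ turns a ray of
impact parameter $b$ toward its core, through the angle
\begin{equation}
\Theta=\frac{3\pi}{4}\epsilon^2+O(\epsilon^3),\qquad
\epsilon=\frac{\gamma}{cb},
\label{E:FV}
\end{equation}
if the density $\rho$ and the sound speed $c$ are held constant. For
this model the exact angle is now known in elliptic
integrals~\cite{marecki}, also in the presence of a drain~\cite{DO}.
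B\"uhler and McIntyre~\cite{BM} obtained the second-order angle for one
vortex in a polytropic gas. Guo and B\"uhler~\cite{GB} treated weak
refraction by one or two vortices in a condensate. These results rest
on rotational symmetry or on a small Mach number.

Here we dispense with both. We shall show that Eq.~(\ref{E:FV}) is the
simplest case of an exact transport law, Eq.~(\ref{E:transport}), and of
its integrated form, the area law (\ref{E:area}). From the sign of the
associated curvature we then prove that the attraction expressed by
Eq.~(\ref{E:FV}) holds for subsonic flows of any shape and strength,
and that such flows never focus neighboring rays.

Deflection angles are also written as area integrals in the
Gauss--Bonnet method~\cite{GW}. There the integrand involves second
derivatives of the metric over a region of space. Our integral is over
velocities, and its integrand is the same for all flows of a given
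medium. The holonomy used below also differs from the space-time
holonomies of the single vortex studied in Ref.~\cite{furtado}.

\emph{Rays in a potential flow:}
Let $\bm v(\bm x)$ be a smooth steady irrotational flow on an open set
$U$ of the plane, from which vortex cores and bodies have been removed.
We assume throughout that $M=|\bm v|/c<1$ on $U$. By Bernoulli's law,
$\rho$ and $c$ are functions of $s=|\bm v|^2$. Variables used as
subscripts denote derivatives, $\bm a\times\bm b=a_1b_2-a_2b_1$, and $J$
is the rotation by $\pi/2$.

The matrix $S_{ij}=\partial_jv_i$ is symmetric, and the continuity
equation reads
\begin{equation}
{\rm tr}(GS)=0,\qquad G=1+2(\rho_s/\rho)\,\bm v\bm v^T .
\label{E:cont}
\end{equation}
The eigenvalues of $G$ are $g=1+2s\rho_s/\rho$ along $\bm v$ and $1$
across it. A ray of fixed frequency $\omega>0$ obeys
\begin{equation}
\omega=\Omega+\bm v\cdot\bm k,\qquad \Omega=\sqrt{w(K,s)},\qquad
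K=|\bm k|^2 .
\label{E:disp}
\end{equation}
We consider three media.

(I) The model of Ref.~\cite{FV}: $\rho$ and $c$ are constant, $g=1$, and
$w=c^2K$.

(II) A barotropic fluid: $\rho_s/\rho=-1/(2c^2)$, so that $g=1-M^2$, and
$w=c^2K$. We put $\beta=1+\d\ln c/\d\ln\rho$. A polytropic gas has
constant $\beta$ and adiabatic exponent $2\beta-1$.

(III) A slowly varying Bose--Einstein condensate: the background is that
of (II) with $\beta=3/2$, and $w=c^2K+K^2/4$ in units $\hbar=m=1$.

In all three $g>0$. Then $G^{1/2}SG^{1/2}$ is symmetric and traceless,
which gives the classical inequality~\cite{bers}
\begin{equation}
{\cal J}\equiv-\det S\ge0 ,
\label{E:J}
\end{equation}
with equality only where $S=0$. For the vortex of Ref.~\cite{FV},
$2{\cal J}/c^2$ is the Ricci scalar.

In each medium $\Omega$ is a convex function of $|\bm k|$ with slope at
least $c$. Equation (\ref{E:disp}) therefore fixes $|\bm k|$ smoothly in
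terms of $\bm v$ and the polar angle $\theta$ of $\bm k$. We call this
three-dimensional manifold, with coordinates $(v_1,v_2,\theta)$, the
shell. Off the shell, $\Omega$ will stand for $\omega-\bm v\cdot\bm k$.
With $H=w-\Omega^2$ and $Z=w_K$, define
\begin{equation}
\bm V=\frac{\partial H}{\partial\bm k}=2(Z\bm k+\Omega\bm v),\qquad
\bm P=\frac{\partial H}{\partial\bm v}.
\end{equation}
On the shell $\bm V$ is $2\Omega$ times the group velocity, and
$\bm k\cdot\bm V>0$. In a suitable parameter $t$, Hamilton's equations
give
\begin{equation}
\dot{\bm x}=\bm V,\qquad \dot{\bm k}=-S\bm P,\qquad \dot{\bm v}=S\bm V .
\end{equation}

The velocity gradient can be eliminated from these equations. Since $GS$
is traceless, $(GS\bm V)\times\bm P+\bm V\times(GS\bm P)=0$. Hence the
one-form
\begin{equation}
\alpha=\bm V\times G\,\d\bm k+\bm P\times G\,\d\bm v
\label{E:alpha}
\end{equation}
vanishes along every ray of every flow. On the shell at fixed $\bm v$ we
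have $\bm V\cdot\d\bm k=0$ and $\bm k\times\d\bm k=K\d\theta$, so that
\begin{equation}
\partial_\theta\bm k=K\,J\bm V/(\bm k\cdot\bm V).
\label{E:dk}
\end{equation}
Let $\parallel$ and $\perp$ label components along and across $\bm v$.
The restriction of $\alpha$ to the shell then has the form
\begin{equation}
\alpha=\frac{4Kn}{\bm k\cdot\bm V}\,(\d\theta-\bm a\cdot\d\bm v),\qquad
4n=V_\parallel^2+gV_\perp^2>0 .
\label{E:adef}
\end{equation}
This defines a smooth vector $\bm a(\bm v,\theta)$, and along any ray
\begin{equation}
\d\theta=\bm a(\bm v,\theta)\cdot\d\bm v .
\label{E:transport}
\end{equation}
Equation (\ref{E:transport}) is a law of parallel transport for the
direction $\theta$ over the velocity plane. It depends only on the
medium and on $\omega$. Its curvature is
\begin{equation}
F=E_1a_2-E_2a_1,\qquad E_i=\partial/\partial v_i+a_i\partial_\theta .
\end{equation}
Equivalently,
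\begin{equation}
\alpha\wedge\d\alpha=-\left(\frac{4Kn}{\bm k\cdot\bm V}\right)^{2}
F\,\d\theta\wedge\d v_1\wedge\d v_2 .
\label{E:contact}
\end{equation}

\emph{Curvature of the hodograph connection:}
To compute $F$ we use variables suggested by Chaplygin's hodograph
method~\cite{bers}. For $s\neq0$, let $\psi$ be the polar angle of
$\bm v$, and put
\begin{equation}
\lambda=\ln s,\qquad k_\parallel=\sqrt s\,A,\qquad
k_\perp=\rho\sqrt s\,B .
\end{equation}
Then $K=s(A^2+\rho^2B^2)$ and $Y\equiv\bm v\cdot\bm k=sA$, so $H$ does
not depend on $\psi$. A prime will denote $\partial/\partial\lambda$ at
fixed $A$ and $B$. Thus $Y'=Y$, $\Omega'=-Y$,
$K'=k_\parallel^2+gk_\perp^2$, and
\begin{equation}
D\equiv H'=ZK'+sw_s+2\Omega Y .
\end{equation}
In the frame of $\bm v$ we have $\d\bm v=\sqrt s\,(\d\lambda/2,\d\psi)$
and
\begin{align*}
(\d\bm k)_\parallel&=\sqrt s\,\d A+\tfrac12k_\parallel\d\lambda
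-k_\perp\d\psi,\\
(\d\bm k)_\perp&=\rho\sqrt s\,\d B+\tfrac12gk_\perp\d\lambda
+k_\parallel\d\psi .
\end{align*}
Inserting these in $\d H=\bm V\cdot\d\bm k+\bm P\cdot\d\bm v$ gives
$H_A=\sqrt sV_\parallel$ and $H_B=\rho\sqrt sV_\perp$. Inserting them in
Eq.~(\ref{E:alpha}) gives $-gH_\psi/2=0$ for the coefficient of
$\d\lambda$, and
\begin{equation}
\alpha=2D\,\d\psi+\rho H_A\,\d B-(g/\rho)H_B\,\d A .
\label{E:alpha2}
\end{equation}

Where $D\neq0$ the shell is a graph $\lambda(A,B)$, with
$\lambda_A=-H_A/D$ and $\lambda_B=-H_B/D$. Therefore
$\d(\alpha/2D)=-\frac12C\,\d A\wedge\d B$, where
\begin{align}
C&=(\rho\lambda_A)_A+(g\lambda_B/\rho)_B\nonumber\\
&=-{\cal L}/D+{\cal N}'/D^2-{\cal N}D'/D^3 .
\label{E:C}
\end{align}
Here
\begin{align*}
{\cal L}&=\rho H_{AA}+gH_{BB}/\rho\\
&=2\rho s\,[(1+g)Z+2w_{KK}K'-s],\\
{\cal N}&=\rho H_A^2+gH_B^2/\rho=4\rho s\,n .
\end{align*}
The definition of $n$ gives, also off the shell,
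\begin{equation}
n=Z^2K'+2Z\Omega Y+s\Omega^2=ZD+sh,
\end{equation}
with $h=\Omega^2-Zw_s$. We now use $(\rho s)'=\rho s(1+g)/2$ and
$Z'=w_{KK}K'+sw_{Ks}$ in Eq.~(\ref{E:C}). The explicit terms in $Z$ and
$w_{KK}$ cancel, leaving $CD^3=2\rho s^2Q$, where
\begin{equation}
Q=(1+2w_{Ks})D^2+(3+g)hD+2(Dh'-hD').
\label{E:Q}
\end{equation}

Let $(p,q)=\sqrt s\,(\cos\chi,\sin\chi)$, with $\chi=\psi-\theta$, be the
components of $\bm v$ along and across $\bm k$. Then
\[
\d A\wedge\d B\wedge\d\lambda
=\frac{2|\bm k|}{\rho s^2}\,\d p\wedge\d q\wedge\d|\bm k| .
\]
On the left $\d\lambda$ may be replaced by $\d H/D$, and on the right
$\d|\bm k|$ by $|\bm k|\,\d H/(\bm k\cdot\bm V)$. This relates the two
area forms on the shell, and yields
\begin{equation}
\d\Big(\frac{\alpha}{2D}\Big)=-W\,\d p\wedge\d q,\qquad
W=\frac{2KQ}{D^2\,\bm k\cdot\bm V}.
\label{E:W}
\end{equation}
By Eq.~(\ref{E:alpha2}), the form ${\cal A}=\d\theta-\alpha/2D$ involves
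only $p$ and $q$. So
$\alpha\wedge\d\alpha=-4D^2W\,\d\theta\wedge\d v_1\wedge\d v_2$, and
Eq.~(\ref{E:contact}) gives
\begin{equation}
F=\frac{\bm k\cdot\bm V}{2Kn^2}\,Q .
\label{E:F}
\end{equation}
The expressions for $D$ below have only isolated zeros in $\theta$, so
Eq.~(\ref{E:F}) extends to the whole shell by continuity.

It remains to find the sign of $Q$. After differentiating, we choose
units in which $c=1$ at the point considered, so that $s=M^2$. We write
$y=p/c$, and note that $y^2\le s<1$. In media (I) and (II) we may also
scale $K$ to $1$.

In medium (I), $D=1+2y$, $D'=D-2y^2$, $h=1$, and $h'=-2y$. Hence
\begin{equation}
Q=3+4y,\qquad c^2W=\frac{3+4y}{(1+y)(1+2y)^2},
\label{E:WI}
\end{equation}
and $F>0$ for $M<3/4$.

In media (II) and (III), $(c^2)'=-(\beta-1)s$ and $g'=-s-(\beta-1)s^2$.
Since $K''=k_\parallel^2+(g^2+g')k_\perp^2$, we have
\begin{align*}
\tau&\equiv K'/K=1-s+y^2,\\
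K''/K&=\tau-[2-(2-\beta)s](1-\tau).
\end{align*}
For medium (II), where $w_s=-(\beta-1)K$, this leads to
\begin{align*}
D&=(1+y)^2-\beta s,\qquad h=\beta,\\
D'&=(1+y)^2-\beta s(3+y^2-s)-s\beta',\\
h'&=(\beta-1)D-2\beta y+\beta',
\end{align*}
with $\beta'=-\frac12s\rho\beta_\rho$. Equation (\ref{E:Q}) then
factorizes as $Q=(1+y)^2\Pi$, where
\begin{align}
\Pi&=(1+y-2\beta)^2+\beta(3-2\beta)(2-M^2)\nonumber\\
&\quad-M^2\rho\beta_\rho,\label{E:Pi}\\
c^2W&=\frac{(1+y)\,\Pi}{[(1+y)^2-\beta M^2]^2}.
\label{E:WII}
\end{align}
Suppose that $\beta\ge0$ and $\beta_\rho\le0$, as in any polytropic gas.
If $\beta\le3/2$, all terms of $\Pi$ are nonnegative, and the first two
cannot vanish together because $|y|<1$. If $\beta>3/2$, then
\[
\Pi\ge(1+y-2\beta)^2-\beta(2\beta-3)(2-y^2).
\]
This quadratic in $y$ has positive leading coefficient and discriminant
$-4\beta(2\beta-1)(2\beta-3)<0$. In both cases $F>0$.

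For medium (III), put $z=K/2$ and $\nu=\Omega/|\bm k|$, so that
$\nu^2=1+z/2$. Now $w_s=-z$, $Z=1+z$, $Z'=z\tau-s/2$, and
\begin{align*}
D/z&=2(1+z)\tau+4\nu y-s,\qquad h/z=3+2z,\\
h'/z&=(1+2z)\tau-4\nu y-s/2,\\
D'/z&=2z\tau^2-2s\tau-s+4\nu y-4y^2\\
&\quad+(1+z)[(6-s)\tau-4+s].
\end{align*}
The first term of Eq.~(\ref{E:Q}) vanishes. The others give
\begin{align}
Q/K^2&=4-3y^2+y^4+2\nu y\,[2-y^2+z(2-s)]\nonumber\\
&\quad+\tfrac12z\,[10(1-y^2)+s(4+y^2)]\nonumber\\
&\quad+z^2[2(1-y^2)+s]\nonumber\\
&=(2+\nu y-y^2)^2+\tfrac12z\,{\cal B},
\label{E:QIII}
\end{align}
where
\[
{\cal B}=(2-s)(2\nu+y)^2+8\nu^2(s-y^2)+2-5y^2+2sy^2 .
\]
We bound ${\cal B}$ from below by using $2\nu+y\ge2-|y|$ and
$\nu^2\ge1$. The resulting expression increases with $s$, so it is
smallest at $s=y^2$. Thus
\begin{equation}
{\cal B}\ge(2-y^2)(1-|y|)(5+|y|)>0 .
\end{equation}
We conclude that \emph{the curvature $F$ is positive at all subsonic
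speeds, in every polytropic gas and for Bogoliubov excitations of every
wavelength}.

\emph{Deflection as an area:}
Consider a ray that begins and ends where the fluid is at rest, for
example at infinity, with $\int|\d\bm v|<\infty$. The point $(p,q)$
traces a closed loop, which we call the hodograph of the ray. The form
${\cal A}$ is smooth wherever $D>0$, including the origin. Along the ray
$\d\theta={\cal A}$, and $\d{\cal A}=W\,\d p\wedge\d q$. If the loop lies
in a simply connected subsonic region where $D>0$, Stokes' theorem gives
the exact deflection to the left,
\begin{equation}
\Theta=\iint N(p,q)\,W(p,q)\,\d p\,\d q .
\label{E:area}
\end{equation}
Here $N$ is the winding number of the loop about $(p,q)$.

The condition on $D$ holds for $M<1/2$ in medium (I), and for
$M<1/(1+\sqrt\beta)$ in a polytropic gas. The latter bound, with
$\beta=3/2$, also suffices in medium (III), because $1+z\ge\nu\ge1$
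implies $D\ge2z\nu[(1+y)^2-3s/2]$. Equations (\ref{E:transport}) and
(\ref{E:F}) need no such condition.

For weak flows the weight reduces to $W_0=W(0,0)$. In the three media,
respectively,
\begin{equation}
c^2W_0=3,\qquad 1+2\beta,\qquad\frac{4+5z+2z^2}{(1+z)^3},
\label{E:W0}
\end{equation}
where $z=\hbar^2K/(2m^2c^2)$ in ordinary units. The hodograph of a
straight line passing a vortex is a circle of diameter $|\gamma|/b$.
Equation (\ref{E:FV}) is $3/c^2$ times its area.

The next order is almost as short. Take medium (II), with $c=1$ at
infinity and a single vortex to the left of the ray. The quantity
$L=\bm x\times\bm k$ is conserved, $b=L/\omega+\gamma$, and
$\bm v\cdot\bm k=sL/\gamma$. The hodograph is therefore
$s(c+p)=\tilde\epsilon p$, with $\tilde\epsilon=\epsilon/(1-\epsilon)$.
In polar form,
\[
\sqrt s=\tilde\epsilon\cos\chi-\tilde\epsilon^2\cos^3\chi
+O(\epsilon^3).
\]
Equation (\ref{E:WII}) gives $W=1+2\beta-(1+10\beta)p+O(s)$, and so
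\begin{align}
\Theta&=\tfrac\pi4(1+2\beta)\tilde\epsilon^2
-\tfrac\pi2(1+4\beta)\tilde\epsilon^3+O(\epsilon^4)\nonumber\\
&=\tfrac\pi4(1+2\beta)\epsilon^2-\pi\beta\epsilon^3+O(\epsilon^4).
\label{E:single}
\end{align}
The quadratic term is the polytropic angle of Ref.~\cite{BM}. For
$\beta=1$ the sound speed is constant, and both terms agree with
Refs.~\cite{marecki,DO}.

Next take several pinned vortices, of strengths $\gamma_j=O(\epsilon)$,
at fixed points $\zeta_j=\ell_j+ib_j$ with $b_j\neq0$. We assume that in
a vortex-free region $|x_2|\le{\rm const}\,(1+|x_1|)$ the flow is
\[
v_1-iv_2=-i\sum_j\frac{\gamma_j}{x_1+ix_2-\zeta_j}+O(\epsilon^2),
\]
with the remainder decaying like $|\bm x|^{-1}$ and its gradient like
$|\bm x|^{-2}$. Let a ray arrive in the direction of the $x_1$ axis and
pass within $O(\epsilon)$ of the origin. By Eq.~(\ref{E:transport}),
$\theta$ and the slope of the ray stay $O(\epsilon)$. To leading order
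the hodograph may thus be evaluated on the axis, and its area is
$\frac12\int\bm v\times\partial_1\bm v\,\d x_1$, or
\[
-\frac12\,{\rm Im}\sum_{j,l}\int
\frac{\gamma_j\gamma_l\,\d x_1}{(x_1-\zeta_j)(x_1-\bar\zeta_l)^2}.
\]
Taking residues we find, with an error $O(\epsilon^3)$,
\begin{equation}
\Theta=\frac{\pi W_0}{2}\,{\rm Re}\sum_{j,l}
\frac{({\rm sgn}\,b_j+{\rm sgn}\,b_l)\,\gamma_j\gamma_l}
{[\,b_j+b_l+i(\ell_j-\ell_l)\,]^2}.
\label{E:many}
\end{equation}
At this order, vortices on opposite sides of the ray act independently,
while those on the same side do not. Two equal vortices at the same $b$
give four times the angle of one when they are close together, but only
$7/4$ times that angle when they are $2\sqrt3\,b$ apart.

\emph{Attraction and absence of caustics:}
We now drop all smallness assumptions, including the condition on $D$.
We require only that $M<1$ and $F>0$ on $U$. In polytropic gases and
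condensates the second condition follows from the first.

Equation (\ref{E:transport}) can be integrated along any curve in $U$,
whether or not it is a ray. With $\theta$ regarded as a real number,
this defines a strictly increasing map $T$ from initial to final angles.
Take a family of curves $\bm x(t,\sigma)$ with transported angles, write
$\delta=\partial/\partial\sigma$, and set
\begin{equation}
\xi=\dot{\bm x}\times\delta\bm x,\qquad
\eta=\delta\theta-\bm a\cdot\delta\bm v .
\end{equation}
Any function $f$ on the shell satisfies $\dot f=\dot v_jE_jf$ and
$\delta f=\delta v_jE_jf+\eta f_\theta$. Also
$\dot\eta=\delta\bm a\cdot\dot{\bm v}-\dot{\bm a}\cdot\delta\bm v$, and
$\delta\bm v\times\dot{\bm v}={\cal J}\xi$. Hence
\begin{equation}
\dot\eta=\mu_1\eta+F{\cal J}\,\xi,\qquad
\mu_1=\bm a_\theta\cdot\dot{\bm v}.
\label{E:eta}
\end{equation}

We first apply this to the counterclockwise boundary of a topological
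disk contained in $U$. The argument is the monotonicity of holonomy
familiar in contact topology~\cite{ET,giroux}. If the boundary is
smooth, map the unit disk diffeomorphically onto the given one,
preserving orientation. Sweep it out with the images of the circles
$1+\sigma(e^{it}-1)$, $0\le\sigma\le1$. These loops share a base point
and have $\xi\le0$, strictly so in the interior. With the initial angle
fixed, $\eta=0$ at $t=0$ and $\eta=\partial_\sigma T$ at $t=2\pi$.
Equations (\ref{E:J}) and (\ref{E:eta}) then give
$\partial_\sigma T\le0$. For the boundary itself,
\begin{equation}
T(\theta)\le\theta\quad\hbox{for all }\theta ,
\label{E:loop}
\end{equation}
with strict inequality unless $\bm v$ is constant on the disk.

A change of base point conjugates $T$ by an increasing map, and so
preserves both forms of the inequality. If the boundary has corners,
rounding them off and passing to the limit gives the weak form. For the
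strict form, cut the disk into three disks, one of them smooth and
containing a point where ${\cal J}>0$. Then $T$ is a composition of
conjugates of their three maps, one of which obeys the strict inequality.

Now let a ray run from infinity to infinity without crossing itself.
Suppose that the ray and the whole region to its right lie in $U$. On
that region assume that $\sup M<1$, that $|S|=O(|\bm x|^{-2})$, and that
the flow is not uniform. A uniform stream at infinity is allowed, and
nothing is assumed about the region to the left.

Along the ray $|\dot{\bm x}|$ is bounded above and below, and
$\ddot{\bm x}=O(|\bm x|^{-2})$. So $|\bm x|^2$ is uniformly convex in $t$
far from the origin. It follows that $\int|\d\bm v|<\infty$, and that
the ray crosses every circle of large radius $R$ exactly twice. Close
the ray with the arc of this circle on its right. The loop is clockwise,
and transport along the arc changes $\theta$ by $O(1/R)$. Letting
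$R\to\infty$ in Eq.~(\ref{E:loop}) gives $\Theta\ge0$.

To exclude equality, fix a circle so large that the flow is not uniform
in the enclosed part of the right-hand region. Replace the enclosed
piece of the ray by the arc. By the strict form of Eq.~(\ref{E:loop}),
this lowers $\theta$ at the exit point, and hence at infinity. But the
closing argument applies equally to the modified curve, so its total
change of $\theta$ is still nonnegative. Therefore
\begin{equation}
\Theta>0 .
\label{E:attract}
\end{equation}
\emph{A ray that has all vortices and bodies on one side is deflected
toward that side}, whatever their number, shapes, and senses of rotation.

Next let the curves of the family be rays. Then $\dot{\bm x}=\bm V$, and
$\xi/|\bm V|$ measures the width of the pencil. With
$\Lambda_{ij}=E_jV_i$, the identity
$\dot\xi=\dot{\bm V}\times\delta\bm x+\bm V\times\delta\bm V$ becomes
\begin{equation}
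\dot\xi=\mu_2\xi+(\bm V\times\bm V_\theta)\,\eta,\qquad
\mu_2={\rm tr}(\Lambda S).
\label{E:xi}
\end{equation}
By Eq.~(\ref{E:dk}), $\bm V\times\bm V_\theta$ is a positive multiple of
the Hessian of $\sqrt w$ with respect to $\bm k$, evaluated on $J\bm V$.
This Hessian is positive semidefinite and can vanish only along $\bm k$.
Since $\bm k\cdot\bm V>0$, the vector $J\bm V$ is not along $\bm k$.
Thus $\bm V\times\bm V_\theta>0$.

Put $\bar\xi=\xi e^{-\int\mu_2\d t}$ and
$\bar\eta=\eta e^{-\int\mu_1\d t}$. Equations (\ref{E:eta}) and
(\ref{E:xi}) take the form $\dot{\bar\xi}=f_1\bar\eta$ and
$\dot{\bar\eta}=f_2\bar\xi$, with $f_1>0$ and $f_2\ge0$. Consequently
\begin{equation}
\frac{\d}{\d t}(\bar\xi\bar\eta)=f_1\bar\eta^2+f_2\bar\xi^2\ge0,\qquad
\frac{\d}{\d t}\bar\xi^2=2f_1\bar\xi\bar\eta .
\end{equation}
At a point source $\xi=0$ and $\eta\neq0$, so $\bar\xi\bar\eta>0$ ever
after. For a beam arriving parallel from infinity, along a ray with
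$\int|S|\,\d t<\infty$, the initial conditions are
$\xi\to{\rm const}\neq0$ and $\eta\to0$. Then $|\bar\xi|$ never
decreases. \emph{As long as the rays stay in $U$ they have no conjugate
points, and neither a point source nor a parallel beam forms a caustic.}
For a single vortex at constant $c$, the absence of conjugate points was
conjectured on numerical grounds in Ref.~\cite{BCW}. That conjecture
also covers the region $M\ge3/4$ of medium (I), which we do not address.

There is a global version of this statement. Let $\varphi$ be the polar
angle of $\bm V$, chosen with $|\varphi-\theta|<\pi/2$. At fixed $\bm v$
it increases strictly with $\theta$, because
$\bm V\times\bm V_\theta>0$. We pass to the universal cover of $U$, where
every simple closed curve bounds a disk and the proof of
Eq.~(\ref{E:loop}) is unchanged.

A ray cannot meet itself on the cover. If its first loop were
counterclockwise, with interior angle $\iota$, the theorem of turning
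tangents would make $\varphi$ increase by $\pi+\iota$. This contradicts
Eq.~(\ref{E:loop}). For a clockwise loop both signs reverse.

Suppose then that two different rays leave one point of the cover and
meet again. Follow one of them to its first meeting with the other. The
two arcs bound a disk, with interior angles $\iota_0>0$ at the start and
$\iota_1\ge0$ at the end. Label the rays so that the disk is to the left
of ray~1, and take $\varphi_2-\varphi_1=\iota_0$ initially. The theorem
of turning tangents gives $\varphi_1-\varphi_2=\iota_1\ge0$ at the end.
However, Eq.~(\ref{E:loop}) says that $T_1\le T_2$, and the initial
angles satisfy $\theta_1<\theta_2$. So $T_1(\theta_1)<T_2(\theta_2)$,
which means $\varphi_1<\varphi_2$ at the end, a contradiction. Hence
\emph{each homotopy class of paths in $U$ from a source to a receiver
contains at most one ray of a given frequency, and no closed ray is
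contractible in $U$}.

\emph{Discussion:}
The deflection (\ref{E:FV}) is a geometric phase, and its factor $3$ is
the curvature of a connection at zero velocity. For phonons in a
condensate, Eq.~(\ref{E:W0}) replaces this factor by $4$. The focal
lengths estimated for condensates in Ref.~\cite{FV} should accordingly
be multiplied by $3/4$ at long wavelengths. The lens is of an unusual
kind, since rays from a source can be reunited only by taking
topologically different routes around the cores. Equation
(\ref{E:attract}) also limits acoustic concealment. Under its
hypotheses, a single undeflected ray forces the flow to be uniform on
the whole of its vortex-free side.

The results are exact within ray theory. They concern steady planar
subsonic flow, and say nothing about diffraction or about rays that
enter a core. The restriction to two dimensions is essential to the
method: only there does the change of $\bm v$ along a ray, together with
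irrotationality and continuity, determine the whole velocity gradient.

\end{document}
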